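\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sg}{\sigma}
\newcommand{\dd}{\delta}
\newcommand{\oa}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\vt}{\vartheta}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\wb}{\overline}
\newcommand{\bG}{\boldsymbol G}
\newcommand{\bA}{\boldsymbol A}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\begin{center}
{\Large\bf Elliptic solutions of arbitrary order of the lattice CKP equation and their classification}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} The elliptic direct linearisation scheme of Sun, Zhang and Nijhoff for the lattice CKP equation rests on a seed $\tau$-function with one zero per period cell. We construct a scheme whose seed has any number $N$ of zeros, given by an explicit Gram determinant. Conversely, every $\sg$-polynomial solution in general position is shown to arise from a turning point of the elliptic Ruijsenaars--Schneider model and points on its spectral curve. The zeros obey an $N$-particle map which is linearised on a Prym variety. For even $N$ there are two families, with different numbers of integrals. We also obtain multi-solitons on these backgrounds, and pole-type solutions of the straight continuum limit.

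\vspace{0.4cm}\noindent{\bf Keywords}\quad lattice CKP equation, $\tau$-function, elliptic Cauchy kernel, pole dynamics, Prym variety

\section{Introduction}

Of the lattice equations of Kadomtsev--Petviashvili (KP) type A, B and C, only the last fails to be bilinear. It is due to Kashaev \cite{Kas} and Schief \cite{Sch}, and reads
\begin{equation}\label{CKP}
\Big(F\wh{\wt{\wb F}}+\wt F\wh{\wb F}-\wh F\wt{\wb F}-\wb F\wh{\wt F}\Big)^2
=4\Big(\wh{\wt F}\wt{\wb F}-\wt F\wh{\wt{\wb F}}\Big)\Big(\wh F\wb F-F\wh{\wb F}\Big),
\end{equation}
where tilde, hat and bar raise the indices of $F=F_{n,m,l}$ in that order. This is the vanishing of Cayley's hyperdeterminant, so it is unchanged when a lattice direction is reversed. Solitons were found by direct linearisation (DL) in \cite{FN}, and solutions from algebraic curves with involution in \cite{Dol}, cf.\ also \cite{AHH}.

Sun, Zhang and Nijhoff \cite{SZN} built a DL scheme for \eqref{CKP} on the kernel $\Phi_\xi(\kappa+\kappa')$, where
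\[
\Phi_z(x)=\frac{\sg(x+z)}{\sg(x)\sg(z)},\qquad \xi=\xi_0-2n\dd-2m\varepsilon-2l\nu ,
\]
and $\sg$ is the Weierstrass function of a lattice $\Lambda$. Their solitons live on the seed $\sg(\xi)$. A seed with one zero also underlies the later AKP and BKP constructions of \cite{SF,PZ}. Pole-type solutions, whose several zeros form a many-body system, are listed in \cite{SZN} as an open direction for the straight continuum limit.

Such systems go back, for elliptic KP solutions, to \cite{Kri}. The Toda lattice leads to the Ruijsenaars--Schneider (RS) model \cite{Rui,KZ95}, lattice AKP to its time discretisation \cite{NRK,KLWZ,KWZ}, and lattice BKP to a deformation of it \cite{Z23}. The closest work to ours is that of Krichever and Zabrodin \cite{KZ21,KZ22}. They showed that the \emph{continuous} flows of the CKP and constrained Toda hierarchies move poles along turning points of the Calogero--Moser and RS models, and that the spectral curves then have an involution. The matrix CKP equation is treated in \cite{Z26}. Equation \eqref{CKP} presents a further difficulty: it is two-valued, and a linear problem appears only after square roots have been extracted consistently over the lattice, cf.\ \cite{Leaf}.

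Here we treat the fully discrete problem. Fix $\dd$ with $2j\dd\notin\Lambda$ for all integers $j\ge1$, and write
\[
g^\pm(x)=g(x\pm\dd),\qquad \Delta g=g^+-g^- .
\]
A \emph{$\sg$-polynomial of order $N\ge1$} is a function $ce^{ax}\prod_{i=1}^N\sg(x-x_i)$ with $c\ne0$. An \emph{elliptic solution of order $N$} is a family $F_{m,l}(x)$, $(m,l)\in\mathbb Z^2$, of such functions for which $F_{m,l}(\xi_0-2n\dd)$ solves \eqref{CKP} for every $\xi_0$. We call it \emph{regular} if it is in general position in the following sense:
\begin{itemize}
\item[(R1)] each $F=F_{m,l}$ has simple zeros, and $F^+$, $F^-$ have no common zero;
\item[(R2)] each $F$ has no common zero with $\wh F$ or with $\wb F$;
\item[(R3)] there is no $x$ at which the ratio $F^+_{m,l}:F^-_{m,l}$ is independent of $(m,l)$.
\end{itemize}
The functions $ce^{\pi\mathrm ijx/\dd}$, $c\neq0$, $j\in\mathbb Z$, will be called \emph{periodic exponentials}. A \emph{gauge transformation} multiplies $F_{m,l}$ by $e^{ax}\alpha_m\beta_l$, where $\alpha_m,\beta_l$ are periodic exponentials. It preserves \eqref{CKP}.

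We construct elliptic solutions of every order (Theorem \ref{T1}), classify the regular ones (Theorem \ref{T2}), integrate the motion of their zeros (Theorem \ref{T3}), and dress them by an arbitrary symmetric measure (Theorem \ref{T4}). The $\tau$-functions of \cite{SZN} are the case $N=1$.

Section 2 introduces the spectral curve, the Cauchy kernel and the shift relations. Section 3 contains the construction, the classification and the particle dynamics. Solitons are the subject of Section 4, and the straight continuum limit that of Section 5. Section 6 states what remains open. Three computations are deferred to the Appendix.

\section{Elliptic DL scheme of order $N$}

Let $E=\mathbb C/\Lambda$ and $\zeta(x+\oa)=\zeta(x)+\eta_\oa$ for $\oa\in\Lambda$. A meromorphic function $g\ne0$ is \emph{double-Bloch} if $g(x+\oa)=e^{a\oa+z\eta_\oa}g(x)$ for all $\oa\in\Lambda$. By Legendre's relation every pair of multipliers has this form, with $(z,a)$ unique up to $(z+\oa,a-\eta_\oa)$. The \emph{class} of $g$ is the point $(z,k)$, $k=e^{2a\dd}$, of the group
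\begin{equation}\label{group}
(\mathbb C\times\mathbb C^*)\big/\big\{(z,k)\sim(z+\oa,\,ke^{-2\dd\eta_\oa})\big\},
\end{equation}
which we write multiplicatively. Its inversion is $\iota(z,k)=(-z,1/k)$.

``Periodic'' will always mean $2\dd$-periodic. Since $\Lambda+2\dd\mathbb Z$ is not discrete, a periodic double-Bloch function has no zeros or poles, so it is a periodic exponential and has class $1$. Two functions have the same class exactly when their multipliers agree after one of them is multiplied by a periodic exponential.

\subsection{Eigenfunctions and the spectral curve}

A \emph{state} is a $\sg$-polynomial $F=ce^{a_0x}\prod_i\sg(x-x_i)$ obeying (R1), together with a choice of square roots $t_i$ in
\begin{equation}\label{ti}
t_i^2=-\frac{F(x_i+2\dd)}{F(x_i-2\dd)} .
\end{equation}
An \emph{eigenfunction} of the state is a $\sg$-polynomial $Y$ of order $N$ with
\begin{equation}\label{BA}
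Y(x_i+\dd)=t_i\,Y(x_i-\dd),\qquad i=1,\dots,N .
\end{equation}
By its class we mean the class of $Y/F$. Nothing changes if $(x_i,t_i)$ is replaced by $(x_i+\oa,e^{2N\dd\eta_\oa}t_i)$. Classes are also unchanged if $F$ and all $Y$ are multiplied by $c'e^{bx}$, and the $t_i$ by $e^{2b\dd}$. We identify states related in these ways or by relabelling. With $x_{ij}=x_i-x_j$ and $s_i=e^{-2a_0\dd}t_i$ we have
\begin{equation}\label{si}
s_i^2=\prod_{j\ne i}\frac{\sg(x_{ij}+2\dd)}{\sg(x_{ij}-2\dd)},\qquad \chi:=\prod_is_i=\pm1 .
\end{equation}
These are the RS turning points of \cite{KZ22}.

Take $a_0=0$. Let $V_z$ be the $N$-dimensional space of entire $\vt$ such that $\vt/F$ has multipliers $e^{z\eta_\oa}$. For $Y=e^{ax}\vt$, conditions \eqref{BA} become
\begin{equation}\label{BAk}
k\,\vt(x_i+\dd)-s_i\,\vt(x_i-\dd)=0 .
\end{equation}
For a basis $\vt_j$ of $V_z$, the determinant $\det\vt_j(u_i)$ is a nonzero multiple of
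\begin{equation}\label{vander}
\sg\Big(z+\sum_i(u_i-x_i)\Big)\prod_{i<j}\sg(u_i-u_j).
\end{equation}
Expanding the determinant of \eqref{BAk} linearly in each row, we find that an eigenfunction of class $(z,k)$ exists if and only if
\begin{equation}\label{curve}
\sum_{r=0}^N(-1)^rH_r\,k^{N-r}\sg\big(z+(N-2r)\dd\big)=0,\qquad
H_r=\sum_{|I|=r}\ \prod_{i\in I}s_i\prod_{i\in I,\,j\notin I}\frac{\sg(x_{ij}-2\dd)}{\sg(x_{ij})} .
\end{equation}
The $H_r$ are Ruijsenaars' integrals \cite{Rui}. Passing from $I$ to its complement and using \eqref{si} gives
\begin{equation}\label{sym}
H_0=1,\qquad H_{N-r}=\chi H_r .
\end{equation}

Allowing $k=0,\infty$ in \eqref{group} gives a ruled surface $\pi:S\to E$. Equation \eqref{curve} defines a curve $\Gamma\subset S$, which is $\iota$-invariant by \eqref{sym}. It meets $k=\infty$ transversally at a single point $\infty_+$, where $z=-N\dd$ and the solution of \eqref{BAk} is $F^-$. It meets $k=0$ at a single point $\infty_-$, where $z=N\dd$ and the solution is $F^+$.

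The curve $\Gamma$ is reduced and irreducible. Indeed, it contains no fibre because $2N\dd\notin\Lambda$, and exactly one component, of multiplicity one, meets $k=\infty$. On any other component, the $j$-th elementary symmetric function of the values of $k$ over $z$ is entire with multipliers $e^{-2j\dd\eta_\oa}$. It vanishes because $2j\dd\notin\Lambda$. That component would be $k=0$, which does not lie in $\Gamma$.

Let $\Gamma^\circ$ be the set of smooth points of $\Gamma$ other than $\infty_\pm$. At a smooth point \eqref{BAk} has corank one. So near each point of $\Gamma^\circ$ there is a holomorphic family of eigenfunctions, and an eigenfunction of that class is unique up to a periodic exponential.

\subsection{The Cauchy kernel}

\begin{lemma}\label{L1}
Let $Y,Z$ be eigenfunctions of classes $P,Q$ with $PQ\ne1$. There is a unique double-Bloch function $\Om=\Om(Y,Z)$ with
\begin{equation}\label{kernel}
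\Delta\Om=\frac{YZ}{F^+F^-} .
\end{equation}
It depends holomorphically on $Y$ and $Z$, the product $F\Om$ is entire, and
\begin{equation}\label{residue}
\res_{x_i}\Om=r_i:=\frac{Y(x_i-\dd)\,Z(x_i-\dd)}{F'(x_i)\,F(x_i-2\dd)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $(z,a)$ describe the multipliers of the right side of \eqref{kernel}, whose class is $PQ$. On functions with these multipliers $\Delta$ is injective, since $PQ\neq1$. It maps the $N$-dimensional space of those with at most simple poles at the $x_i$ into the $2N$-dimensional space of those with at most simple poles at the $x_i\pm\dd$. The image obeys the $N$ conditions $\res_{x_i+\dd}+\res_{x_i-\dd}=0$.

These conditions are independent. If $z\notin\Lambda$, the $2N$ residues are arbitrary. If $z=0$, they obey only $\sum_pe^{-ap}\res_p=0$, which is not a combination of the conditions because $e^{2a\dd}\ne1$. So the conditions characterise the image, and the right side of \eqref{kernel} satisfies them by \eqref{ti} and \eqref{BA}. Holomorphic dependence follows from Cramer's rule, and \eqref{residue} from the pole at $x_i-\dd$.
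\end{proof}

For $z\notin\Lambda$ the kernel is therefore the $N$-term sum
\begin{equation}\label{explicit}
\Om(Y,Z)=\sum_{i=1}^Nr_i\,e^{a(x-x_i)}\,\Phi_z(x-x_i).
\end{equation}
The opposite case is governed by the next statement, which is proved in the Appendix.

\begin{lemma}\label{L2}
If $P\in\Gamma^\circ$ and $PQ=1$, then \eqref{kernel} has no double-Bloch solution with $F\Om$ entire.
\end{lemma}

\subsection{Basic shift relations}

We use the symmetric binary Darboux transformation, cf.\ \cite{Sch,Dol}. Suppose that meromorphic functions $F$, $Y_\alpha$ and $\Om_{\alpha\beta}=\Om_{\beta\alpha}$ satisfy
\begin{equation}\label{system}
\Delta\Om_{\alpha\beta}=\frac{Y_\alpha Y_\beta}{F^+F^-},
\end{equation}
and that the pivot $\Om_{00}$ is not identically zero. Put
\begin{equation}\label{darboux}
\wh F=F\Om_{00},\qquad
\wh Y_\alpha=\Om_{00}^\pm Y_\alpha-\Om_{0\alpha}^\pm Y_0,\qquad
\wh\Om_{\alpha\beta}=\Om_{\alpha\beta}-\frac{\Om_{\alpha0}\Om_{0\beta}}{\Om_{00}} .
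\end{equation}
By \eqref{system}, both signs give the same $\wh Y_\alpha$. Substituting \eqref{system} for each $\Om^+$ gives $\Om_{00}^+\Om_{00}^-\,\Delta\wh\Om_{\alpha\beta}=\wh Y_\alpha\wh Y_\beta/(F^+F^-)$. Hence \eqref{darboux} preserves \eqref{system}.

Now let $F$ be a state with an eigenfunction $Y$ of class $P$. Let $\wh F$ be a $\sg$-polynomial of order $N$ which obeys (R1), has no zero in common with $F$, and satisfies
\begin{equation}\label{step}
F^-\wh F^+-F^+\wh F^-=Y^2 .
\end{equation}
Evaluating \eqref{step} at $\wh x_i\pm\dd$ shows that $Y(\wh x_i\pm\dd)\neq0$, and that $\wh t_i=Y(\wh x_i+\dd)/Y(\wh x_i-\dd)$ makes $\wh F$ a state. We call this a \emph{step of class $P$}. Since $\wh F/F$ has class $P^2$, the reversed step has class $P^{-1}$.

\begin{lemma}\label{L3}
In a step of class $P$, let $Z$ be an eigenfunction of class $Q\ne P^{\pm1}$, and put $A=\wh F/F$, $C=\Om(Y,Z)$. Then $\wh Z=A^\pm Z-C^\pm Y$ is an eigenfunction of class $Q$ of the new state. Consequently a step preserves $\Gamma$ and all $H_r$.
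\end{lemma}

\begin{proof}
The two expressions for $\wh Z$ have poles only at zeros of $F^+$ and of $F^-$ respectively, so $\wh Z$ is entire. They also give $\wh Z(\wh x_i\pm\dd)=-C(\wh x_i)Y(\wh x_i\pm\dd)$, which is \eqref{BA} for the new state. If $\wh Z=0$, then $Z/Y=(C/A)^+=(C/A)^-$ is periodic, contradicting $Q\ne P$. Finally, $\wh Z/\wh F$ has the multipliers of $Z/F$.

Thus the two irreducible curves coincide. Their equations \eqref{curve} have the same leading coefficient in $k$, so they coincide too.
\end{proof}

\section{The lattice CKP equation}

On an elementary square of the $(m,l)$-plane put
\[
A=\wh F/F,\qquad B=\wb F/F,\qquad D=\wh{\wb F}/F,\qquad e=AB-D .
\]
Then \eqref{CKP} takes the form
\begin{equation}\label{CKPe}
\big(\Delta A\,\Delta B-e^+-e^-\big)^2=4e^+e^- .
\end{equation}
In particular it holds when $e=C^2$ and $(\Delta C)^2=\Delta A\,\Delta B$.

This yields a form of the relation between symmetric principal minors \cite{HS}:
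\begin{quote}
$(*)$ If a symmetric matrix obeys \eqref{system}, then $F$ times its principal minors on the index sets $J$, $J\cup\{\alpha\}$, $J\cup\{\beta\}$, $J\cup\{\alpha,\beta\}$ satisfy \eqref{CKP}, with tilde acting as $x\to x-2\dd$.
\end{quote}
Indeed, the claim is a polynomial identity in the $\Om^-_{\alpha\beta}$, the $Y_\alpha$ and $1/(F^+F^-)$, so all pivots may be assumed nonzero. Eliminating $J$ by \eqref{darboux} then leaves the case just noted.

\subsection{Determinant solutions}

Fix a state $F$. Attach points $P_m\in\Gamma^\circ$ to the edges $m\to m+1$ and $Q_l\in\Gamma^\circ$ to the edges $l\to l+1$. These play the role of lattice parameters. Call the two sequences \emph{admissible} if
\[
P_mP_{m'}\ne1,\qquad Q_lQ_{l'}\ne1,\qquad P_m\ne Q_l^{\pm1}\qquad\text{for all } m,m',l,l' .
\]
Let $\mathcal D_{m,l}$ be the list of points met on a monotone path from $(0,0)$ to $(m,l)$, where an edge traversed backwards contributes the inverse point.

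At each point that occurs, fix a local parameter $t$ and a holomorphic family of eigenfunctions $Y(t)$. If the point occurs $j$ times in $\mathcal D_{m,l}$, take the Taylor coefficients of $Y(t)$ of orders $0,\dots,j-1$. Collect all of these in a column $\by$. Let $\bG_{m,l}$ be the symmetric matrix of the corresponding Taylor coefficients of $\Om(Y(t),Y(t'))$. It has size $|m|+|l|$ and obeys $\Delta\bG_{m,l}=\by\by^{T}/(F^+F^-)$. Define
\begin{equation}\label{gram}
F_{m,l}=F\det\bG_{m,l}.
\end{equation}

\begin{theorem}\label{T1}
For every state and all admissible sequences, \eqref{gram} is an elliptic solution of order $N$. For constant sequences $P_m=P$, $Q_l=Q$, it is regular when $(P,Q)$ lies outside a countable union of proper analytic subsets.
\end{theorem}

\begin{proof}
Each elementary square lies in one closed quadrant. So $(*)$ and the reflection symmetry give \eqref{CKP}.

To see that $F_{m,l}$ is a $\sg$-polynomial, we perform Gaussian elimination on $\bG_{m,l}$, one point of $\mathcal D_{m,l}$ at a time. The induction hypothesis is that the current $F$, families and kernels satisfy \eqref{system}, that the kernels are double-Bloch, and that each $Y(t)/F$ is a nonzero double-Bloch function whose class is the point with parameter $t$.

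Let $Y_0=Y(0)$ belong to the next point. The pivot $\Om_{00}$ is nonzero by \eqref{system}, so \eqref{darboux} applies. The families at other points stay nonzero, by the periodicity argument of Lemma \ref{L3}. The family at the point itself, and its kernels, now vanish at $t=0$, and we divide them by $t$.

Suppose that the quotient family still vanished at $t=0$. Then
\[
u:=\partial_t\log Y(t)\big|_{t=0}=\Big(\partial_t\Om(Y_0,Y(t))\big|_{t=0}\big/\Om_{00}\Big)^\pm
\]
for both signs, so $u$ is periodic. Also $u(x+\oa)=u(x)+\dot a\oa+\dot z\eta_\oa$, where dots are $t$-derivatives. The poles of $u$ are invariant under $\Lambda+2\dd\mathbb Z$, so there are none. Hence $u'$ is constant, and then so is $u$. This forces $\dot a=\dot z=0$, which is impossible for a local parameter at a smooth point. The induction is complete.

Thus $\det\bG_{m,l}$ is a product of nonzero double-Bloch pivots. By \eqref{residue} the residue of $\bG_{m,l}$ at $x_i$ has rank at most one, so its determinant has at most a simple pole there. Hence $F_{m,l}$ is entire, and is a $\sg$-polynomial of order $N$. Note also that, as long as (R1) and (R2) hold along the path, each elimination is a step and the families remain eigenfunctions, by Lemma \ref{L3}.

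Now let the sequences be constant. Admissible pairs $(P,Q)$ form a connected manifold, because $\Gamma$ is irreducible. Each of the countably many conditions in (R1) and (R2) fails on an analytic subset, so it suffices to satisfy finitely many of them at one pair.

Consider a convergent sequence of states, with eigenfunctions $Y=e^{ax}\vt$ whose classes tend to $\infty_+$. After normalisation, $\vt\to F^-$. Writing $F\Om(Y,Y)=k^{-1}e^{2ax}X$ turns \eqref{kernel} into
\[
X^+F^--k^{-2}X^-F^+=\vt^2 .
\]
This linear system remains injective at $k=\infty$, so $X\to F(x-2\dd)$. The zeros therefore move by $2\dd+o(1)$, and likewise by $-2\dd+o(1)$ near $\infty_-$. Let $P,Q\to\infty_+$ and use induction on $|m|+|l|$, passing to subsequences to fix the signs of the $s_i$. The zeros of $F_{m,l}$ tend to $x_i+2(m+l)\dd$, which gives (R1) and (R2) on any finite box.

Finally, let $P\to\infty_+$ and $Q\to\infty_-$. The zeros of the two eigenfunctions at the origin tend to $x_i+\dd$ and $x_i-\dd$. So for generic $(P,Q)$ they have no common zero, and (R3) follows from \eqref{step}.
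\end{proof}

\subsection{Classification}

We now start from the quartic equation alone. No linear problem and no coherence of signs is assumed.

\begin{theorem}\label{T2}
Let $F_{m,l}$ be a regular elliptic solution of order $N$.
\begin{itemize}
\item[(a)] After a gauge transformation, each $F_{m,l}$ carries a state such that every edge is a step. All these states have the same curve $\Gamma$. The step $(m,l)\to(m+1,l)$ has a class $P_m\in\Gamma$ independent of $l$, and the step $(m,l)\to(m,l+1)$ has a class $Q_l\in\Gamma$ independent of $m$.
\item[(b)] If all $P_m,Q_l$ are smooth points, then $P_m^2\ne1$, $Q_l^2\ne1$ and $P_m\ne Q_l^{\pm1}$. The solution is then determined up to gauge by the state at the origin and the two sequences.
\item[(c)] If in addition $P_mP_{m'}\ne1$ and $Q_lQ_{l'}\ne1$ for $m\ne m'$, $l\ne l'$, the solution is gauge equivalent to \eqref{gram}. This applies in particular to constant sequences.
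\end{itemize}
\end{theorem}

The smoothness in (b) is automatic when $\Gamma$ is smooth, which is the generic case by Theorem \ref{T3}.

\begin{proof}
\emph{Square roots on faces.} By (R2), $A$ and $B$ have poles, so $\Delta A\,\Delta B\ne0$. Then $e\ne0$ by \eqref{CKPe}. Expanded in $D$, that equation reads
\[
(\Delta D)^2+2\Big[2D^+A^-B^-+2D^-A^+B^+-(D^++D^-)(A^-B^++A^+B^-)\Big]+(A^-B^+-A^+B^-)^2=0 .
\]
Suppose that $D$ and $AB$ had different multipliers. The multipliers of the bracket would differ from those of both other terms, so the bracket would vanish. Then $\Delta D=\pm\mathrm i(A^-B^+-A^+B^-)$, and both sides vanish for the same reason. But for $\Delta D=0$ the bracket equals $2D^+\Delta A\,\Delta B\ne0$. This contradiction shows that $e$ is double-Bloch.

By \eqref{CKPe}, $e^+e^-$ is a square. The set of points where $e$ has odd order is thus invariant under $\Lambda+2\dd\mathbb Z$, and so is empty. Hence $e=C^2$ with $C$ double-Bloch, and
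\begin{equation}\label{sign}
\Delta A\,\Delta B=(C^+-\varsigma C^-)^2,\qquad \varsigma=\pm1 .
\end{equation}
The function $X=FC$ is entire, since
\begin{equation}\label{X}
X^2=\wh F\wb F-F\wh{\wb F},\qquad
F^-\wh{\wb F}{}^++F^+\wh{\wb F}{}^--\wh F^-\wb F^+-\wh F^+\wb F^-=-2\varsigma X^+X^- .
\end{equation}
Reflecting the square changes the sign of $X^2$, of $X^+X^-$, and of the left side of the second relation. So $\varsigma$ does not depend on the corner from which the square is viewed.

\emph{Square roots on edges.} For each edge, the left side of \eqref{step} is a $\sg$-polynomial of order $2N$. By \eqref{sign}, its product with that of an adjacent edge of the same square is a square. So all edges have the same set of zeros of odd order. At such a zero the ratio $F^+_{m,l}:F^-_{m,l}$ would be the same at all sites, contrary to (R3).

Hence \eqref{step} holds on every edge, with $Y$ a $\sg$-polynomial of order $N$. Evaluating it at $x_i\pm\dd$ shows that $t_i^Y=Y(x_i+\dd)/Y(x_i-\dd)$ is well defined and satisfies \eqref{ti}. Each of the four edges at a site thus defines a state there.

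\emph{Signs.} For two edges $Y,Z$ at a corner of a square, \eqref{sign} gives
\[
\frac{YZ}{F^+F^-}=\pm(C^+-\varsigma C^-).
\]
The ratio of the residues at $x_i+\dd$ and $x_i-\dd$ is $-t_i^Z/t_i^Y$ on the left and $-\varsigma$ on the right. So $t_i^Z=\varsigma t_i^Y$ for all $i$. Going round a site, we see that the product of the four signs $\varsigma$ is $1$. Therefore $\varsigma_{m,l}$ is a function of $m$ times a function of $l$.

By \eqref{X}, multiplying all $F_{m',l}$ with $m'>m$ by $e^{\pi\mathrm ix/\dd}$ reverses $\varsigma$ between $m$ and $m+1$ and nowhere else. The same holds in the $l$ direction. So a gauge transformation makes every $\varsigma$ equal to $1$. The four states at each site then agree, every edge is a step, and $\Gamma$ is constant by Lemma \ref{L3}.

Choose the sign of $C$ so that $\Delta C=YZ/(F^+F^-)$. Then $\left(\begin{smallmatrix}A&C\\C&B\end{smallmatrix}\right)$ obeys \eqref{system}, and $\wh{\wb F}/\wh F=B-C^2/A$. By \eqref{darboux}, the eigenfunction on the edge opposite to $Z$ is $\pm(A^-Z-C^-Y)$, which has the class of $Z$. The other pair of edges is treated in the same way. This proves (a).

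\emph{Uniqueness.} Lemma \ref{L2}, applied to $A$, $B$ and $C$ at the corners of each square, gives the inequalities in (b). Along the two axes, each eigenfunction is fixed by its class up to a periodic exponential, and Lemma \ref{L1} then fixes the next function. So the solution on the axes is determined up to gauge. Three corners of a square determine $Y$ and $Z$ up to sign, and hence the fourth corner
\begin{equation}\label{fourth}
F\big(AB-\Om(Y,Z)^2\big).
\end{equation}
Induction in each quadrant proves (b).

Under the hypothesis of (c) the sequences are admissible. The elimination in the proof of Theorem \ref{T1} shows that \eqref{gram} obeys the same recursion, along the axes and through \eqref{fourth}. This proves (c).
\end{proof}

\subsection{Lax matrix and motion of the zeros}

Consider a step of class $(z,k)$. Write $F=\prod\sg(x-x_j)$, $Y\propto e^{ax}\prod\sg(x-y_j)$ and $\wh F\propto e^{2ax}\prod\sg(x-\wh x_j)$, where $\sum(x_j-y_j)=\sum(y_j-\wh x_j)=z$. Conditions \eqref{BA} at both ends, and \eqref{step} at $x=y_i$, give the equations of motion
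\begin{equation}\label{motion}
\begin{gathered}
k\prod_j\frac{\sg(x_i-y_j+\dd)}{\sg(x_i-y_j-\dd)}=s_i,\qquad
k^{-1}\prod_j\frac{\sg(\wh x_i-y_j+\dd)}{\sg(\wh x_i-y_j-\dd)}=\wh s_i,\\
k^2\prod_j\frac{\sg(y_i-\wh x_j+\dd)\,\sg(y_i-x_j-\dd)}{\sg(y_i-\wh x_j-\dd)\,\sg(y_i-x_j+\dd)}=1 .
\end{gathered}
\end{equation}
Here $s_i$ and $\wh s_i$ are the square roots \eqref{si}. The system is of first order in discrete time, unlike the AKP one of \cite{NRK,KLWZ}.

For $z+N\dd\notin\Lambda$, partial fractions give $\vt=F^-\sum_jv_j\Phi_{z+N\dd}(x-x_j-\dd)$. Then \eqref{BAk} becomes $Lv=kv$, with the RS Lax matrix
\[
L_{ij}=\frac{s_iF(x_i-2\dd)}{F'(x_i)}\,\Phi_{z+N\dd}(x_{ij}-2\dd).
\]
A step with $P^2\ne1$ is thus computed from an eigenvector of $L$ and formula \eqref{explicit}. The second half of the Lax pair is the map $Z\mapsto\wh Z$ of Lemma \ref{L3}.

By \eqref{sym} the free integrals are $H_1,\dots,H_h$, where $h$ is given below. The last two columns are justified by Theorem \ref{T3}.
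\begin{center}
\begin{tabular}{l|c|c|c}
 & $h$ & fixed points of $\iota$ & Prym dimension\\ \hline
$N$ odd & $(N-1)/2$ & $4$ & $(N+1)/2$\\
$N$ even, $\chi=1$ & $N/2$ & $2$ & $N/2$\\
$N$ even, $\chi=-1$ & $N/2-1$ & $6$ & $N/2+1$
\end{tabular}
\end{center}

\begin{theorem}\label{T3}
\begin{itemize}
\item[(a)] The pairs $(x,s)$ with a given $\chi$ form a connected $N$-dimensional manifold, on which $H_1,\dots,H_h$ are functionally independent. For generic states $\Gamma$ is smooth of genus $N$.
\item[(b)] If $\Gamma$ is smooth, $\iota$ has $2N+2-4h$ fixed points on it, and the Prym variety of $(\Gamma,\iota)$ has dimension $N-h$.
\item[(c)] The states with a given smooth $\Gamma$ inject into $\mathrm{Pic}^N(\Gamma)$. A step of class $P$ acts as translation by the point $\iota P-P$ of the Prym variety.
\end{itemize}
\end{theorem}

\begin{proof}
Parts (a) and (b) are proved in the Appendix. For (c) we use the eigenvector bundle, as is customary for the RS model \cite{KZ95}.

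The identifications $V_z\to V_{z+\oa}$, $\vt\mapsto e^{\eta_\oa x}\vt$, make $V$ a vector bundle on $E$. Evaluation at $x$ maps it to the flat line bundle $\cP_x$ with multipliers $e^{\eta_\oa x}$. Since \eqref{vander} has one zero in $z$, we have $\deg V=-1$.

The left sides of \eqref{BAk} define a morphism $\pi^*V\to\mathcal W$ on $S$, where $\mathcal W$ is a sum of line bundles of degree one on the fibres. Let $\cL$ be the dual of its kernel line on $\Gamma$. Transposition gives an exact sequence
\[
0\to\mathcal W^*\to\pi^*V^*\to\cL\to0 .
\]
The bundle $\mathcal W^*$ has no cohomology, so $\cL$ has the Euler characteristic of $V^*$, which is $1$. Hence $\deg\cL=N$.

Evaluation at $x$ is a section $\psi_x$ of $\cL_x=\cL\otimes\pi^*\cP_x$. Its value at $\infty_\pm$ is proportional to $F(x\mp\dd)$. Suppose that $F$ has no zero on $x+\dd+2\dd\mathbb Z$. Then $k^n\psi_{x+2n\dd}$ is a meromorphic section of $\cL_x$ of order exactly $\mp n$ at $\infty_\pm$. For large $M$, Riemann--Roch shows that those with $|n|\le M$ form a basis of $H^0(\cL_x(M\infty_++M\infty_-))$. Therefore $H^0(\cL_x)=\mathbb C\psi_x$ and $H^0(\cL_x(-\infty_+))=0$.

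On the other hand, $\psi_{x_i+\dd}$ vanishes at $\infty_+$ and not at $\infty_-$. So the image of the map
\[
E\to\mathrm{Pic}^{N-1}(\Gamma),\qquad x\mapsto\cL_{x+\dd}(-\infty_+),
\]
is not contained in the theta divisor, and meets it at $x_1,\dots,x_N$. For a covering of degree $N$, the map $\pi^*$ pulls the principal polarisation back to $N$ times the principal polarisation \cite[\S12.3]{BL}. Hence there are no other intersections, and $\cL$ determines the zeros of $F$. It also determines $\psi_x$ for generic $x$, with the normalisation fixed by the value at $\infty_+$. It therefore determines the $s_i$ through \eqref{BAk}. This proves injectivity.

Now consider a step with eigenfunction $Y$ of class $P$. By Lemma \ref{L2}, $P\ne\iota P$. The map $Z\mapsto\wh Z$ is a meromorphic map $\cL^{-1}\to\wh\cL^{-1}$, by Cramer's rule. It is holomorphic and nonzero away from $P,\iota P,\infty_\pm$, and it has a simple zero at $P$ by the proof of Theorem \ref{T1}. For $Z=e^{ax}\vt$ it reads
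\[
\wh\vt=A^-\vt-k^{-1}w^-Y,\qquad\text{where}\quad w^+-k^{-1}w^-=\frac{Y\vt}{F^+F^-}.
\]
The linear system for $w$ remains injective at $k=\infty$. So the map is holomorphic at $\infty_+$, where it sends $F^-$ to $\wh F^-\ne0$. The same holds at $\infty_-$ with the signs reversed. Both bundles have the same degree, so the map has a simple pole at $\iota P$. Thus $\wh\cL=\cL(\iota P-P)$.
\end{proof}

The number of integrals and the dimension of the Prym variety add up to $N$. For smooth $\Gamma$ and constant parameters, the proof shows that the $x_i(m,l)$ are the roots of
\[
\theta(x\,\boldsymbol U_1+m\,\boldsymbol U_2+l\,\boldsymbol U_3+\boldsymbol Z)=0 .
\]
Here $\theta$ is the Riemann theta function of $\Gamma$ and $\boldsymbol Z$ is constant. The vectors $x\boldsymbol U_1$, $\boldsymbol U_2$, $\boldsymbol U_3$ are the Abel images of $\pi^*\cP_x$, $\iota P-P$, $\iota Q-Q$.

\section{Elliptic soliton solution structure}

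Take any solution \eqref{gram} as seed. Let $Y(R)$ be a holomorphic family of eigenfunctions near a compact set $K\subset\Gamma^\circ$. Assume that $RR'\ne1$ for $R,R'\in K$, and that $K$ avoids all $P_m^{\pm1},Q_l^{\pm1}$. Let $\bg(R)$ be the column of Taylor coefficients of $\Om(Y(R),Y(t))$, indexed as $\by$. The Cauchy kernel at the site $(m,l)$ is
\[
\Om_{m,l}(R,R')=\Om\big(Y(R),Y(R')\big)-\bg(R)^T\bG_{m,l}^{-1}\,\bg(R').
\]
Let $\mu$ be a finite symmetric complex measure on $K\times K$. The linear integral operator of the scheme is
\[
u\mapsto u(R)+\iint\Om_{m,l}(R,R')\,u(R'')\,\mathrm d\mu(R',R''),
\]
and its Fredholm determinant is
\begin{equation}\label{fred}
\tau_{m,l}(x)=\sum_{j\ge0}\frac1{j!}\int\det_{1\le p,q\le j}\Om_{m,l}(R_p,R_q')\prod_{p=1}^j\mathrm d\mu(R_p',R_p).
\end{equation}

\begin{theorem}\label{T4}
The function $(F_{m,l}\tau_{m,l})(\xi_0-2n\dd)$ solves \eqref{CKP} whenever no $F_{m,l}$ vanishes on $\xi_0+2\dd\mathbb Z$.
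\end{theorem}

\begin{proof}
First let $\mu$ have masses $A_{pq}=A_{qp}$ at finitely many points $(R_p,R_q)$. Then \eqref{fred} is the multi-soliton determinant
\begin{equation}\label{soliton}
\tau_{m,l}=\det\big(\boldsymbol I+\bA\,\boldsymbol\Om_{m,l}\big),\qquad(\boldsymbol\Om_{m,l})_{pq}=\Om_{m,l}(R_p,R_q).
\end{equation}
If $\bA$ is invertible, and $\bg$ now denotes the matrix with columns $\bg(R_p)$, then
\[
F_{m,l}\tau_{m,l}=\det\bA\cdot F\det\begin{pmatrix}\bG_{m,l}&\bg\\ \bg^T&\boldsymbol\Om_{0,0}+\bA^{-1}\end{pmatrix}.
\]
The constant block $\bA^{-1}$ does not affect \eqref{system}, so $(*)$ applies. Singular $\bA$ follow by continuity.

For general $\mu$, partition $K$ into small Borel sets $K_p\ni R_p$ and put $A_{pq}=\mu(K_p\times K_q)$. As the partition is refined, each term of \eqref{fred} converges by uniform continuity of the kernel. By Hadamard's inequality the $j$-th term is uniformly bounded by $c^jj^{j/2}/j!$. So \eqref{CKP} passes to the limit.
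\end{proof}

For $N=1$ take $F=\sg(x)$ and $s_1=1$. Then $Y=e^{ax}\sg(x+\kappa)$ with $k=\sg(\kappa-\dd)/\sg(\kappa+\dd)$. Put $P$ and $Q$ at $\kappa=-\varepsilon$ and $\kappa=-\nu$. Frobenius' determinant formula gives
\[
\Phi_x(\kappa+\kappa')-\frac{\Phi_x(\kappa-\varepsilon)\Phi_x(\kappa'-\varepsilon)}{\Phi_x(-2\varepsilon)}
=\frac{\sg(\kappa+\varepsilon)\,\sg(\kappa'+\varepsilon)}{\sg(\kappa-\varepsilon)\,\sg(\kappa'-\varepsilon)}\,\Phi_{x-2\varepsilon}(\kappa+\kappa').
\]
So, up to a factor absorbed in $\mu$, the kernel $\Om_{m,l}$ is $\Phi_\xi(\kappa+\kappa')$ times the plane wave factors of \cite{SZN}. Thus \eqref{soliton} reduces to the soliton determinant found there.

\section{Semi-continuous CKP equation}

The lattice parameters can be removed from the straight continuum limit in \cite{SZN} by an exponential factor. After renaming the two discrete directions, that equation reads
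\begin{equation}\label{semi}
\Big(F_x\wh{\wb F}-F\wh{\wb F}_x+\wb F\wh F_x-\wh F\,\wb F_x\Big)^2
=4\Big(F_x\wb F-F\wb F_x\Big)\Big(\wh F_x\wh{\wb F}-\wh F\wh{\wb F}_x\Big).
\end{equation}
In the notation of Section 3 this is $e_x^2=4eA_xB_x$. It holds when $e=C^2$ and $C_x^2=A_xB_x$.

Let $F=\prod\sg(x-x_i)$ have simple zeros. We replace \eqref{BA} by the requirement that $Y/F$ have no constant term in its Laurent expansion at any $x_i$. For $Y/F=e^{ax}\sum_jv_j\Phi_z(x-x_j)$ this says
\[
\big(a+\zeta(z)\big)v_i+\sum_{j\ne i}\Phi_z(x_{ij})\,v_j=0 ,
\]
which is the Calogero--Moser spectral problem at zero momenta, as in \cite{KZ21}. Transposition shows that its curve is invariant under $(z,a)\to(-z,-a)$. Near generic points of the curve there are holomorphic families of solutions with local parameter $z$. Choose such points $P,Q$ so that $P^{\pm1},Q^{\pm1}$ define four distinct pairs of multipliers.

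For two solutions $Y,Z$, the function $YZ/F^2$ has no residues. If its multipliers are nontrivial, exactly one of its primitives $\Om(Y,Z)$ is double-Bloch. The residue of $\Om$ at $x_i$ is $-Y(x_i)Z(x_i)/F'(x_i)^2$, again of rank one.

Formulae \eqref{darboux}, with the superscripts $\pm$ deleted, preserve $\partial_x\Om_{\alpha\beta}=Y_\alpha Y_\beta/F^2$. They also give $\partial_x(\Om_{0\alpha}/\Om_{00})=Y_0\wh Y_\alpha/\wh F^2$. So a vanishing $\wh Y_\alpha$ forces $Y_\alpha/Y_0$ to be constant, and the elimination in the proof of Theorem \ref{T1} goes through with ``constant'' in place of ``periodic''. Hence \emph{formula \eqref{gram} with this kernel solves \eqref{semi} and consists of $\sg$-polynomials of order $N$.}

Each edge now obeys $F\wh F_x-F_x\wh F=Y^2$. Suppose that $F\wh F$ has simple zeros, and use the notation of \eqref{motion}. Taking logarithmic derivatives at $x_i$ and $\wh x_i$, and evaluating at $y_i$, we obtain the many-body system
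\begin{gather*}
a+\sum_j\zeta(x_i-y_j)=\sum_{j\ne i}\zeta(x_i-x_j),\qquad
-a+\sum_j\zeta(\wh x_i-y_j)=\sum_{j\ne i}\zeta(\wh x_i-\wh x_j),\\
2a+\sum_j\big[\zeta(y_i-\wh x_j)-\zeta(y_i-x_j)\big]=0 .
\end{gather*}

\section{Conclusions and discussions}

The seed of \cite{SZN} is the first member of a sequence indexed by the number $N$ of zeros. For constant lattice parameters the $N$-th member depends on $N+2$ quantities, namely the initial zeros and two points of $\Gamma$, and on the signs of the $s_i$. Each member has a Cauchy kernel written in $\sg$-functions alone and carries multi-solitons. Theorem \ref{T2} shows that in general position the quartic equation itself forces this structure.

Several cases are not settled here. The classification does not cover torsion values of $\dd$, or solutions violating (R1)--(R3). When a lattice parameter is a singular point of $\Gamma$, Theorem \ref{T2}(a) still holds, but we claim neither uniqueness nor a closed formula. For \eqref{semi} we have given a construction and not a classification. It would also be useful to find reality conditions under which the solutions of Section 4 have no zeros on the lattice.

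\section*{Appendix: proofs of Lemma \ref{L2} and Theorem \ref{T3}(a), (b)}

\paragraph{Proof of Lemma \ref{L2}.}
Suppose that $\Om$ exists. After multiplying $Z$ and $\Om$ by periodic exponentials, we may assume that $\Om$ and $g=YZ/(F^+F^-)$ are elliptic. Then
\[
g=\sum_ir_i\big[\zeta(x-x_i+\dd)-\zeta(x-x_i-\dd)\big],\qquad\sum_ir_i=0 .
\]
Put $c_i=Z(x_i+\dd)/\big(F'(x_i)F(x_i+2\dd)\big)$. Not all $c_i$ vanish, since otherwise $Z$ would have $2N$ zeros. By \eqref{ti} and \eqref{BA}, every entire $W$ satisfies
\[
\rho(W):=\sum_ic_i\big[W(x_i+\dd)-t_iW(x_i-\dd)\big]=\sum_{p=x_i\pm\dd}\res_p\frac{WZ}{F^+F^-}.
\]
This vanishes when $W/Y$ is elliptic, so $(c_i)$ is a left null vector of the system \eqref{BA} at $P$. That system has corank one. By Jacobi's formula, the derivative of its determinant along a deformation $Y_t$ of $Y$ through $\sg$-polynomials is a multiple of $\rho(\partial_tY_t|_{t=0})$.

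The deformation $e^{tx}Y$ moves $a$, and gives $\rho(xY)=-2\dd\sum_ir_i=0$. If $y$ is a zero of $Y$, the deformation $Y\sg(x-y+t)/\sg(x-y)$ moves $z$, and gives $\rho(\zeta(x-y)Y)$. When $y$ is not congruent to any $x_i\pm\dd$, this equals
\[
\sum_ir_i\big[\zeta(x_i-\dd-y)-\zeta(x_i+\dd-y)\big]=-g(y)=0 .
\]
When $y\equiv x_j\pm\dd$, the function $g$ is regular at $y$, so $r_j=0$. The terms with $i\ne j$ then sum to $-g(y)$, and the pole of $\zeta(x-y)$ contributes $g(y)$. The total is again zero.

So the differential of \eqref{curve} vanishes at $P$, contradicting $P\in\Gamma^\circ$. \qed

\paragraph{Proof of Theorem \ref{T3}(a).}
The pairs $(x,s)$ form an unramified covering of the connected set of $x\in\mathbb C^N$ allowed by (R1). A loop around $x_{ij}=2\dd$ reverses $s_i$ and $s_j$ only. Hence there are exactly two components, distinguished by $\chi$.

For independence, put $x_{2p}=u_p$ and $x_{2p-1}=u_p+\lambda/T_p$ for $p=1,\dots,h$, with the $u_p$ and the remaining $x_i$ generic. At $\lambda=0$ the $s_i^2$ are holomorphic and nonzero, and $s_{2p-1}^2=s_{2p}^2$. Choose the branches with $s_{2p-1}=-s_{2p}$ at $\lambda=0$. If $N>2h$, the remaining signs realise either value of $\chi$. If $N=2h$, then \eqref{si} gives
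\[
\chi=\prod_{p\ne q}\left(\frac{\sg(u_p-u_q+2\dd)}{\sg(u_p-u_q-2\dd)}\right)^2=1,
\]
as required.

For $r\le h$, the most singular terms of $H_r$ as $\lambda\to0$ come from sets $I$ containing one member from each of $r$ pairs. Exchanging the two members of a pair reverses both $s_i$ and the small denominator, so these terms add. Thus, locally uniformly in $T$,
\[
\lambda^rH_r\ \longrightarrow\sum_{J\subset\{1,\dots,h\},\ |J|=r}c_J\prod_{p\in J}T_p,\qquad\text{with all } c_J\ne0 .
\]
These polynomials have lexicographic leading monomials $T_1\cdots T_r$, so they are algebraically independent. Hence the Jacobian of $H_1,\dots,H_h$ with respect to $T$ is not identically zero.

Finally, the values $(H_1,\dots,H_h)$ for which $\Gamma$ is singular form a closed analytic set. It does not contain $0$, where $\Gamma$ is the curve $k^N=\pm\sg(z-N\dd)/\sg(z+N\dd)$. This is a smooth $N$-fold covering of $E$, totally ramified at two points, so it has genus $N$. The smooth members form a connected family, and so all have genus $N$. \qed

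\paragraph{Proof of Theorem \ref{T3}(b).}
The involution has eight fixed points on $S$, namely $(\oa/2,\,k_0e^{-\dd\eta_\oa})$ with $\oa\in\Lambda/2\Lambda$ and $k_0=\pm1$. In the coordinates $z=\oa/2+u$, $k=k_0e^{-\dd\eta_\oa+v}$, it acts as $(u,v)\to(-u,-v)$.

Write $\sg(\oa/2+u)=e^{\eta_\oa u/2}\sg_\oa(u)$. The function $\sg_\oa$ is odd for $\oa=0$ and even for the other three classes. Up to a nonvanishing factor, the left side of \eqref{curve} is
\[
\sum_r(-k_0)^rH_r\,e^{(N-2r)v/2}\,\sg_\oa\big(u+(N-2r)\dd\big).
\]
By \eqref{sym}, its parity in $(u,v)$ is $\chi(-k_0)^N$ times that of $\sg_\oa$. If it is odd, the fixed point lies on $\Gamma$. If it is even, the point can lie on $\Gamma$ only as a singular point.

Counting the odd cases gives $4$, $2$ and $6$ in the three rows of the table, that is, $2N+2-4h$. By Riemann--Hurwitz, $\Gamma/\iota$ has genus $h$. So the Prym variety has dimension $N-h$. \qed

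\end{document}
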